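\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Exact transport cost with exponent 2 for the Ornstein--Uhlenbeck process and other confined diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the quadratic Wasserstein cost between the occupation measure of a confined diffusion in $\R^d$, $d\le4$, and its invariant law. The bounds of F.-Y.~Wang left the order of this cost open for a large class of potentials, which includes the quadratic one in every dimension $d\geq2$. For the Ornstein--Uhlenbeck process observed up to time $T$, we show that the average cost is equivalent to $2\log\log T/T$, $2\log T/T$ and $(\log T)^3/(12T)$ in dimensions $2$, $3$ and $4$. In the plane we also obtain the next term and the limit law. The proof adapts the decomposition into cells that Caglioti and Pieroni introduced for the matching of Gaussian points.
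\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the transport cost between the occupation measure of a diffusion and its invariant law, when this law has unbounded support. The basic example is the Ornstein--Uhlenbeck process. The question is the continuous time counterpart of random matching. It also measures the error made when a density is sampled by running the Langevin dynamics.

\medskip
Let $\rho=e^{-V}$ be a probability density on $\R^d$, and let $X$ be the stationary solution of
$$
dX_s=-\nabla V(X_s)\,ds+\sqrt2\,dB_s .
$$
Its generator is $L=\Delta-\nabla V\cdot\nabla$. The occupation measure and the cost are
$$
\mu_T:=\frac1T\int_0^T\delta_{X_s}\,ds,\qquad C_T:=T\,W_2^2(\mu_T,\rho),
$$
where $W_2^2(\mu,\mu')$ is the minimum of $\int|x-y|^2d\pi$ over the couplings $\pi$ of two measures with the same mass. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants.

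\medskip
For $N$ independent uniform points in a square, the order of the cost goes back to \cite{AKT}. The constant was predicted in \cite{CLPS} by linearizing the Monge--Amp\`ere equation, and the prediction was proved in \cite{AST}. Non-constant densities on bounded sets were treated in \cite{BC,AGT}. For Gaussian points in the plane the order was found by Ledoux \cite{Le} and Talagrand \cite{Ta}. Caglioti and Pieroni \cite{CP} then showed that $N$ times the average cost of transport to $\rho$ is equivalent to
\begin{equation}\label{iid}
\frac1{4\pi}\int[\log(N\rho(x))]_+\,dx\sim\frac14(\log N)^2 .
\end{equation}
Other radial densities, dimensions and exponents are studied in \cite{CGPT}.

For diffusions on a closed manifold $\mathcal M$, Wang and Zhu \cite{WZ} proved that in dimension $d\le3$ the average of $C_T$ converges to $2\sum_{i\ge1}\lambda_i^{-2}$, where the $\lambda_i$ are the positive eigenvalues of $-L$. In dimension $4$, Trevisan, Wang and Zhu \cite{TWZ} proved that $\E[C_T]\sim\operatorname{vol}(\mathcal M)\log T/(8\pi^2)$.

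On $\R^d$ the series can diverge in every dimension, and the volume is infinite. Wang \cite{W} considered potentials that behave like $|x|^\alpha$, $\alpha>1$. In terms of
$$
\beta:=d-\frac{4(\alpha-1)}{\alpha},
$$
he bounded $\E[W_2^2(\mu_T,\rho)]$ from above by a constant times
$$
T^{-1}\ \ (\beta<0),\qquad T^{-1}\log T\ \ (\beta=0),\qquad T^{-\frac{2(\alpha-1)}{(d-2)\alpha+2}}\ \ (\beta>0),
$$
and from below, for $d\le4$, by a constant times $T^{-1}$. The two bounds agree only if $\beta<0$. For the Gaussian density in dimensions $2,3,4$, the upper bounds are $T^{-1}\log T$, $T^{-1/2}$ and $T^{-1/3}$. More recent work gives upper bounds for general ergodic processes \cite{PaP} and the sharp order for the sliced distance \cite{W2}. We know of no earlier result that gives the exact order of $\E[C_T]$ in a case with $\beta\ge0$ and $d\le4$.

\subsection{Main results}

Throughout, $d\le4$ and $V\in C^2(\R^d)$. We assume that for some $\alpha>1$ and all large $|x|$
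\begin{equation}\label{H}
x\cdot\nabla V\ge c|x|^\alpha,\qquad|\nabla V|\le C|x|^{\alpha-1},\qquad|D^2V|\le C|x|^{\alpha-2}.
\end{equation}
No symmetry or convexity is required. We prove, see Theorem \ref{main}, that $\E[C_T]\sim A_T$, where
\begin{equation}\label{AT}
A_T:=\begin{cases}
\displaystyle 2\sum_{i\ge1}\lambda_i^{-2}&\text{if }\beta<0,\\[3mm]
\displaystyle \kappa_d\int_{\{T\rho>1\}}(1+|\nabla V|)^{d-4}\,dx&\text{if }\beta\ge0\text{ and }d\le3,\\[4mm]
\displaystyle \frac1{8\pi^2}\int[\log(T\rho)]_+\,dx&\text{if }d=4.
\end{cases}
\end{equation}
Here $\kappa_d:=2(2\pi)^{-d}\int(|\xi|^2+\frac14)^{-2}d\xi$, that is
$$
\kappa_1=4,\qquad\kappa_2=\frac2\pi,\qquad\kappa_3=\frac1{2\pi}.
$$
The last line of \eqref{AT} is the analogue of \eqref{iid}.

For the standard Gaussian density this gives, see Theorem \ref{gauss},
\begin{equation}\label{table}
\begin{array}{c|cccc}
d&1&2&3&4\\\hline
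\E[C_T]\sim&\pi^2/3&2\log\log T&2\log T&(\log T)^3/12
\end{array}
\end{equation}
In the plane we go one order further. We prove, see Theorem \ref{plane}, that
$$
\E[C_T]=2\log\log T+2+2\gamma-2\log2+\frac{\pi^2}3+o(1),
$$
where $\gamma$ is Euler's constant, and we identify the limit law of $C_T-2\log\log T$.

\medskip
The main idea comes from \cite{CP}. The density is cut off slightly before the sample becomes sparse. The remaining region is divided into cells on which $\rho$ is almost constant, and the cost is split into a transport inside the cells and a transport between them. The linearized inequalities follow \cite{AST,WZ}, and the radial treatment of the tail follows \cite{CGPT}.

For independent points the transport between the cells is an error term. For a diffusion it carries the whole cost, so it has to be computed exactly. We write it as the Hilbert--Schmidt norm of a Green operator compressed to the cells, and we evaluate this norm by bracketing for the associated Schr\"odinger operator.

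\medskip
Section \ref{useful} collects the tools. Section \ref{general} deals with general potentials and Section \ref{gaussian} with the Gaussian density. Two probabilistic estimates are proved in the Appendix.

\medskip
We do not treat the dimensions $d\ge5$. There the cost has a different nature: already on a compact manifold $\E[W_2^2]$ is of order $T^{-2/(d-2)}$ \cite{WZ}, and it is governed by the microscopic structure of the path, see \cite{MT}.

\section{Useful results and notations}\label{useful}

A density and the corresponding measure are denoted by the same symbol. The constants $c,C$ depend only on $V$ and $d$, while $C_\delta$ may also depend on a parameter $\delta$. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2(\rho)$. We set
$$
\nu:=\mu_T-\rho,\qquad m(x):=(1+|x|)^{\alpha-1},\qquad\cE(f):=\int|\nabla f|^2d\rho .
$$
The map $f\mapsto\tilde f:=\sqrt\rho\,f$ is unitary from $L^2(\rho)$ to $L^2(dx)$, and
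\begin{equation}\label{ground}
\cE(f)=\int\big(|\nabla\tilde f|^2+U|\tilde f|^2\big)dx,\qquad U:=\tfrac14|\nabla V|^2-\tfrac12\Delta V .
\end{equation}
By \eqref{H}, $4U\sim|\nabla V|^2\asymp m^2$ at infinity. We fix $C_0>0$ such that $U+C_0\ge cm^2$ everywhere. It follows that $-L$ has discrete spectrum $0=\lambda_0<\lambda_1\le\dots$, with orthonormal eigenfunctions $\phi_i$, and that
\begin{equation}\label{poinc}
\int\big(|\nabla\tilde h|^2+m^2\tilde h^2\big)dx\le C\,\cE(h)\qquad\text{if }\rho(h)=0 .
\end{equation}
Since $H^1(\R^d)\subset L^4(\R^d)$ for $d\le4$, this implies, again for $\rho(h)=0$,
\begin{equation}\label{form}
\int|g|h^2d\rho\le C\,b(g)\,\cE(h),\qquad b(g):=\min\big(\|g/m^2\|_\infty,\|g\|_{L^2(dx)}\big).
\end{equation}

Let $D$ be a cube or the whole space. We denote by $G_D$ the operator on $L^2(D,\rho)$ that vanishes on constants and, on their orthogonal complement, inverts $-L$ with Neumann conditions. We set
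$$
\|g\|_{-1,D}^2:=\langle g,G_Dg\rangle=\sup\Big\{|\langle g,h\rangle|^2:\int_Dh\,d\rho=0,\ \int_D|\nabla h|^2d\rho\le1\Big\},
$$
and we omit $D$ when $D=\R^d$. If $g$ vanishes outside $D$ and $\rho(g)=0$, then $\|g\|_{-1}\le\|g\|_{-1,D}$.

The upper bounds use the following consequence of the Benamou--Brenier formula.

\begin{lemma}[see \cite{AST,Pe}]\label{BB}
Let $u\ge0$ be bounded on $D$, with $\rho$-average $\bar u>0$. Then, on $D$,
$$
W_2^2(u\rho,\bar u\rho)\le\frac4{\bar u}\|u\|_{-1,D}^2 .
$$
If $u\ge(1-\eps)\bar u$, the factor $4$ can be replaced by $(1-\eps)^{-1}$.
\end{lemma}

\begin{proof}
The curve $u_s\rho$, with $u_s=(1-s)\bar u+su$, solves the continuity equation with flux $\rho\nabla G_Du$. Hence
$$
W_2\le\int_0^1\Big(\int_D\frac{|\nabla G_Du|^2}{u_s}\,d\rho\Big)^{1/2}ds .
$$
We use $u_s\ge(1-s)\bar u$ in the first case and $u_s\ge(1-\eps)\bar u$ in the second.
\end{proof}

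The lower bounds use duality.

\begin{lemma}\label{dual}
If $f\in C_c^2(\R^d)$ and $\|D^2f\|_\infty\le\eps<1$, then
$$
W_2^2(\mu_T,\rho)\ge2\nu(f)-\frac{\cE(f)}{1-\eps}.
$$
\end{lemma}

\begin{proof}
The inequalities of Taylor and Young give $2f(y)-2f(x)\le|\nabla f(x)|^2/(1-\eps)+|y-x|^2$. We integrate against an optimal coupling of $\rho$ and $\mu_T$.
\end{proof}

We turn to the fluctuations of $\mu_T$. From $\E[\phi_i(X_s)\phi_j(X_{s'})]=\delta_{ij}e^{-\lambda_i|s-s'|}$ we obtain, for real $g,g'$,
$$
T\,\E[\nu(g)\nu(g')]=\langle g,G_Tg'\rangle,\qquad G_T\phi_i:=\frac2{\lambda_i}\Big(1-\frac{1-e^{-\lambda_iT}}{\lambda_iT}\Big)\phi_i,\qquad G_T1:=0 .
$$
Therefore, for real or complex $g$,
\begin{equation}\label{var}
2\Big(1-\frac1{\lambda_1T}\Big)\|g\|_{-1}^2\le T\,\E|\nu(g)|^2\le2\|g\|_{-1}^2 .
\end{equation}
The next Lemma is a Bernstein inequality in the style of \cite{GGW}. Its proof is in the Appendix.

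\begin{lemma}\label{bern}
For $g$ real and bounded, and $r>0$,
$$
\PP(|\nu(g)|\ge r)\le2\exp\Big(-cT\min\Big(\frac{r^2}{\|g\|_{-1}^2},\frac r{b(g)}\Big)\Big).
$$
\end{lemma}

For a set $Q$ of positive measure we define
$$
u_Q:=\frac{\mu_T(Q)}{\rho(Q)},\qquad n_Q:=\frac{T\rho(Q)}{b(\one_Q)} .
$$
The quantity $n_Q$ plays the role of the number of points in $Q$. Since $b(\one_Q)\le1$, we have $T\rho(Q)\le n_Q$. By Cauchy--Schwarz and \eqref{form}, $\|\one_Q\|_{-1}^2\le C\rho(Q)b(\one_Q)$. Hence
\begin{equation}\label{cell}
\PP(|u_Q-1|\ge r)\le2\exp\big(-c\,n_Q\min(r^2,r)\big).
\end{equation}

The last Lemma converts the linearized cost on a partition into a trace.

\begin{lemma}\label{trace}
Consider a finite partition of $D$ into sets $Q$ of positive measure. Let $P$ be the orthogonal projection of $L^2(D,\rho)$ on the functions that are constant on each $Q$, and let $u=\sum_Qu_Q\one_Q$. Then
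$$
T\,\E\|u\|_{-1,D}^2\le2\|PG_DP\|_\HS^2 .
$$
\end{lemma}

\begin{proof}
Let $\theta_i$ be the positive eigenvalues of $PG_DP$, with orthonormal eigenfunctions $\psi_i$, extended by zero outside $D$. Each $\psi_i$ is constant on the sets $Q$ and has zero mean, so $\langle u,\psi_i\rangle=\nu(\psi_i)$. Thus $\|u\|^2_{-1,D}=\sum_i\theta_i\nu(\psi_i)^2$. By \eqref{var}, $T\,\E[\nu(\psi_i)^2]\le2\|\psi_i\|_{-1,D}^2=2\theta_i$.
\end{proof}

We shall use two standard consequences of the min-max principle. If $0\le A\le A'$, then $\|A\|_\HS\le\|A'\|_\HS$. If $A\ge0$ is compact and $P$ is a projection of rank $n$, then $\|PAP\|_\HS^2$ is at most the sum of the squares of the $n$ largest eigenvalues of $A$.

\section{Confining potentials}\label{general}

In this Section we prove the following theorem.

\begin{theorem}\label{main}
Let $d\le4$, let $V$ satisfy \eqref{H}, and let $A_T$ be defined by \eqref{AT}. Then
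$$
\frac{T}{A_T}\,\E\big[W_2^2(\mu_T,\rho)\big]\xrightarrow[T\to\infty]{}1 .
$$
If $\beta\ge0$, the same holds for the process started at any fixed point.
\end{theorem}

Formula \eqref{AT} can be guessed as follows. The linearized cost is $2\operatorname{Tr}(G^2)$. By \eqref{ground}, near a distant point $x$ the operator $-L$ resembles $-\Delta+\frac14|\nabla V(x)|^2$. This suggests a cost per unit volume
$$
2\int\frac{d\xi}{(2\pi)^d}\Big(|\xi|^2+\frac14|\nabla V(x)|^2\Big)^{-2}.
$$
Only the region $T\rho>1$ is visited by the path. In dimension $4$ the integral must also be stopped at $|\xi|=(T\rho)^{1/2}$, because the path misses most cubes of smaller side than $(T\rho)^{-1/2}$.

\medskip
We take $T$ large and set
$$
t:=\log T,\qquad R:=t^{1/\alpha},\qquad M:=R^{\alpha-1},\qquad\text{so that}\qquad RM=t,\quad R^dM^{d-4}=t^\beta .
$$
By \eqref{H}, a level set $\{V=v\}$ with $v\asymp t$ meets each ray from the origin exactly once, at a distance $\asymp R$. On it $|\nabla V|\asymp M$, and on it and beyond it $\partial_rV\ge cM$. In particular
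$$
A_T\asymp\log t\ \ (\beta=0),\qquad A_T\asymp t^\beta\ \ (\beta>0,\ d\le3),\qquad A_T\asymp t^{\beta+1}\ \ (d=4).
$$
Moreover, for $\beta\ge0$ and small $\delta>0$:
\begin{equation}\label{stable}
\begin{gathered}
\text{restricting or extending the integrals in \eqref{AT} to }\{V<(1\pm\delta)t\}\\
\text{changes them by at most }C\delta A_T .
\end{gathered}
\end{equation}

We now define the cut-off. Let
$$
\eps:=t^{-1/20},\qquad\Lambda:=\begin{cases}t^{1/2}&d\le3,\\t^{7/4}&d=4,\end{cases}\qquad e_T:=\begin{cases}t^{\beta-1/20}&d\le3,\\t^{\beta+3/4}&d=4.\end{cases}
$$
The quantity $e_T$ will bound the errors, and in every case $e_T=o(A_T)$. We define $v_T=t+O(\log t)$ and $\Omega$ by
$$
Te^{-v_T}M^{2-d}=\Lambda,\qquad\Omega:=\{V<v_T\}.
$$
We divide $\R^d$ into half-open cubes of side $\ell:=1/\lceil M/\eps\rceil$, which refine the unit cubes of $\Z^d$. The oscillation of $V$ on a cube that meets $\overline\Omega$ is at most $C\eps$. From these cubes we build a finite partition $\mathcal P$ of $\R^d$, with two kinds of cells.

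\emph{Inner cells.} If $d\le3$, they are the cubes contained in $\Omega$. If $d=4$, we subdivide each of these cubes into equal cubes $Q$, of side $\ell_Q$, in such a way that $T\rho\,\ell_Q^2\asymp t^{3/2}$ on $Q$. This is possible because $T\rho\,\ell^2\ge c\eps^2\Lambda\ge t^{3/2}$ on $\Omega$. For $d\le3$ we set $\ell_Q:=\ell$.

\emph{Border cells.} For $x\notin\Omega$, let $p(x)$ be the radial projection of $x$ on $\partial\Omega$. A border cell consists of a cube that meets $\partial\Omega$, together with all the points $x$, in cubes disjoint from $\overline\Omega$, such that $p(x)$ belongs to that cube.

The cubes that meet $\partial\Omega$ lie in the shell $\{|V-v_T|\le C\eps\}$, whose radial thickness is at most $C\ell$. So there are at most $C(R/\ell)^{d-1}$ border cells. Finally we set
$$
u:=\sum_{Q\in\mathcal P}u_Q\one_Q,
$$
and we denote by $\Pi$ and $\Pi'$ the orthogonal projections on the span of the indicators of the inner cells and of the border cells, respectively.

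\subsection{Preliminary estimates}

We first check that each cell is visited many times. We call a quantity \emph{negligible} if it tends to zero faster than any power of $t$.

\begin{lemma}\label{visits}
Let $N:=\#\mathcal P$ and $n_*:=\min_{Q\in\mathcal P}n_Q$. For all fixed $a,a'>0$, the quantity $N^a\exp(-a'\eps^2n_*)$ is negligible.
\end{lemma}

\begin{proof}
On $\overline\Omega$ we have $\rho m^2\ge ce^{-v_T}M^2$. Indeed $m\ge cM$ where $V\ge v_T/2$, and $\rho\ge e^{-v_T/2}$ elsewhere. For the border cells, and for the inner cells when $d\le3$, we use $b(\one_Q)\le\sup_Qm^{-2}$ to get
$$
n_Q\ge cT\ell^de^{-v_T}M^2\ge c\,\eps^d\Lambda .
$$
For the inner cells when $d=4$, we use $b(\one_Q)\le\ell_Q^2$ to get $n_Q\ge ct^{3/2}$.

If $d\le3$, then $N\le t^C$ and $\eps^2n_*\ge ct^{1/4}$. If $d=4$, then $N\le T^3=e^{3t}$ and $\eps^2n_*\ge ct^{7/5}$.
\end{proof}

The following Proposition shows that the transport inside the cells does not contribute to the leading term.

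\begin{proposition}\label{inside}
We have $T\,\E[W_2^2(\mu_T,u\rho)]\le Ce_T$.
\end{proposition}

\begin{proof}
The two measures give the same mass to each cell. So the cost is at most the sum over $Q\in\mathcal P$ of $w_Q:=W_2^2(\mu_T|_Q,u_Q\rho|_Q)$.

Let $Q$ be a border cell and let $x_Q$ be the center of its cube. Sending all the mass through $x_Q$, and using $\E[\mu_T]=\rho$, we get $\E[w_Q]\le4\int_Q|x-x_Q|^2d\rho$. Outside $\Omega$ we have $V(x)\ge v_T+cM|x-p(x)|$. In polar coordinates, the sum over the border cells is therefore at most
\begin{align*}
&Ce^{-v_T}\Big(R^{d-1}\ell^3+\int_0^\infty(\ell+s)^2(R+s)^{d-1}e^{-cMs}ds\Big)\\
&\qquad\le Ce^{-v_T}R^{d-1}M^{-3}=\frac{C\Lambda t^{\beta-1}}T\le\frac{Ce_T}T .
\end{align*}

Let now $Q$ be an inner cell. On the event $u_Q<1/2$ we have $w_Q\le\rho(Q)\le n_Q/T$. By \eqref{cell} and Lemma \ref{visits}, the total contribution of these events to $T\sum\E[w_Q]$ is negligible.

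For the complementary event, we divide $Q$ into $n$ equal cubes $q$ of side $\ell_0$. We choose $\ell_0\le1/T$ if $d\le3$, and $T\rho\,\ell_0^2\asymp1$ if $d=4$; in the latter case $n\asymp t^3$. Let $u':=\sum_qu_q\one_q$. By the triangle inequality and Lemma \ref{BB}, on the event $u_Q\ge1/2$,
$$
w_Q\le2d\,\ell_0^2\,\mu_T(Q)+16\|u'\|_{-1,Q}^2 .
$$
On $Q$ the density $\rho$ is constant up to a factor $2$. Hence the $i$-th largest eigenvalue of $G_Q$ is at most $C\ell_Q^2\,i^{-2/d}$, and Lemma \ref{trace} gives
$$
T\,\E[w_Q;u_Q\ge1/2]\le CT\ell_0^2\rho(Q)+C\ell_Q^4\sum_{i\le n}i^{-4/d}.
$$
We sum over the inner cells, whose total volume is at most $CR^d$. If $d\le3$ we obtain at most $C/T+CR^d\ell^{4-d}\le C\eps t^\beta$. If $d=4$ we obtain at most $CR^4\log t=Ct^\beta\log t$. Both are at most $Ce_T$.
\end{proof}

Next we estimate the transport between the cells, without losing a constant factor.

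\begin{proposition}\label{between}
We have
$$
\big(T\,\E[W_2^2(u\rho,\rho)]\big)^{1/2}\le(1+\eps)\sqrt2\,\|\Pi G\Pi\|_\HS+C\sqrt{e_T}.
$$
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the event that $|u_Q-1|\le\eps$ for every $Q\in\mathcal P$. By Lemma \ref{BB},
$$
\E[W_2^2(u\rho,\rho)]\le\frac{\E\|u\|_{-1}^2}{1-\eps}+4\,\E\big[\|u\|_{-1}^2;\mathcal A^c\big].
$$
We have $\|u\|_{-1}^2\le\lambda_1^{-1}\sum_Q\rho(Q)(u_Q-1)^2$. By \eqref{cell}, $\E[(u_Q-1)^4]\le Cn_Q^{-2}$ and $\PP(\mathcal A^c)\le2Ne^{-c\eps^2n_*}$. So Cauchy--Schwarz gives
$$
T\,\E\big[\|u\|_{-1}^2;\mathcal A^c\big]\le CN\,\PP(\mathcal A^c)^{1/2},
$$
which is negligible by Lemma \ref{visits}.

To the first term we apply Lemma \ref{trace} with $P=\Pi+\Pi'$. For every orthogonal projection $P$ we have $\|PGP\|_\HS=\|G^{1/2}PG^{1/2}\|_\HS$. Therefore
$$
\|(\Pi+\Pi')G(\Pi+\Pi')\|_\HS\le\|\Pi G\Pi\|_\HS+\|\Pi'G\Pi'\|_\HS .
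$$
On the border cells $m\ge cM$, so by \eqref{poinc} the operator norm of $\Pi'G\Pi'$ is at most $CM^{-2}$. Multiplying its square by the rank, we find
$$
\|\Pi'G\Pi'\|_\HS^2\le C(R/\ell)^{d-1}M^{-4}\le C\eps^{1-d}t^{\beta-1}\le Ce_T .\qedhere
$$
\end{proof}

The last Proposition adds up the contributions of the different regions of space. Both here and in the lower bound we use that, for $d\le3$ and $w\to\infty$, comparison of Riemann sums with the integral gives
\begin{equation}\label{riemann}
\sum_{k\in\Z_{\ge0}^d}\frac2{(\pi^2|k|^2+w)^2}\sim\sum_{k\in\Z^d}\frac2{(4\pi^2|k|^2+w)^2}\sim\kappa_d\,(4w)^{(d-4)/2}.
\end{equation}

\begin{proposition}\label{total}
If $\beta<0$, then $\sum_{i\ge1}\lambda_i^{-2}<\infty$. In every case,
$$
\limsup_{T\to\infty}\frac{2\|\Pi G\Pi\|_\HS^2}{A_T}\le1 .
$$
\end{proposition}

\begin{proof}
Fix $\delta>0$. If $\lambda\ge C_0/\delta$, then $1/\lambda\le(1+\delta)/(\lambda+C_0)$. Hence
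$$
G\le(1+\delta)(C_0-L)^{-1}+F_\delta,
$$
where $F_\delta\ge0$ has finite rank and does not depend on $T$. For a unit cube $B$ of $\Z^d$, let $w_B:=\inf_B(U+C_0)$, and let $\Delta_B$ be the Neumann Laplacian of $B$. After the unitary map $f\mapsto\tilde f$, formula \eqref{ground} and Neumann bracketing give
$$
(C_0-L)^{-1}\le\bigoplus_B(w_B-\Delta_B)^{-1}.
$$
As $B$ tends to infinity, $4w_B\sim|\nabla V(x)|^2$ uniformly for $x\in B$.

If $\beta<0$, then $d\le3$ and $(1+|\nabla V|)^{d-4}$ is integrable. By \eqref{riemann} the direct sum is a Hilbert--Schmidt operator, and so is $G$. We conclude from $2\|\Pi G\Pi\|^2_\HS\le2\|G\|^2_\HS=A_T$.

Let $\beta\ge0$. Each inner cell lies in a single unit cube, so $\Pi=\bigoplus_B\Pi_B$. The rank $N_B$ of $\Pi_B$ is the number of inner cells in $B$. It follows that
\begin{equation}\label{brack}
\sqrt2\,\|\Pi G\Pi\|_\HS\le(1+\delta)\Big(\sum_BS_B\Big)^{1/2}+C_\delta,
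\end{equation}
where $S_B$ is the sum of the $N_B$ largest numbers $2(\pi^2|k|^2+w_B)^{-2}$, $k\in\Z_{\ge0}^d$. The cubes with $N_B>0$ lie in $\{V<(1+\delta)t\}$.

If $d\le3$, by \eqref{riemann} all but finitely many cubes satisfy
$$
S_B\le(1+\delta)\kappa_d\int_B(1+|\nabla V|)^{d-4}dx,
$$
and the others have $S_B\le C$.

If $d=4$, the number of eigenvalues of $-\Delta_B$ below $\lambda$ is $\lambda^2/(32\pi^2)+O(1+\lambda^{3/2})$. So $S_B\le(16\pi^2)^{-1}\log N_B+C$ when $N_B>0$. Moreover $N_B\le C(T\sup_B\rho)^2$, and the oscillation of $V$ on $B$ is at most $CM$. Hence
$$
S_B\le\frac1{8\pi^2}\int_B[\log(T\rho)]_+dx+CM,
$$
and the last terms add up to at most $CMR^4=o(A_T)$.

In both cases \eqref{stable} gives $\sum_BS_B\le(1+C\delta)A_T$ for large $T$. We insert this in \eqref{brack}, use that $A_T\to\infty$, and let $\delta\to0$.
\end{proof}

\subsection{Convergence Theorems}

Theorem \ref{main} follows from an upper bound, a lower bound, and a coupling argument for the starting point. The upper bound is a combination of the estimates above. For the lower bound we build test functions supported in the unit cubes, so that the contributions of different cubes add up.

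\begin{theorem}\label{upper}
We have $\limsup_{T\to\infty}\E[C_T]/A_T\le1$.
\end{theorem}

\begin{proof}
By the triangle inequality and Propositions \ref{inside} and \ref{between},
\begin{equation}\label{up}
\E[C_T]^{1/2}\le(1+\eps)\sqrt2\,\|\Pi G\Pi\|_\HS+C\sqrt{e_T}.
\end{equation}
Since $e_T=o(A_T)$, Proposition \ref{total} concludes the proof.
\end{proof}

\begin{theorem}\label{lower}
We have $\liminf_{T\to\infty}\E[C_T]/A_T\ge1$.
\end{theorem}

\begin{proof}
Fix a small $\delta>0$. Suppose first that $\beta<0$. Take $g_1,\dots,g_n\in C_c^\infty$, orthonormal for $\cE$, and let $f:=\sum_i\nu(g_i)g_i$. Then $\nu(f)=\cE(f)=\sum_i\nu(g_i)^2$, and this random variable is bounded. By Lemma \ref{bern}, $\|D^2f\|_\infty\le\delta$ except on an event whose probability is exponentially small in $T$. Lemma \ref{dual} and \eqref{var} give
$$
\liminf_{T\to\infty}\E[C_T]\ge(1-C\delta)\sum_{i\le n}2\|g_i\|_{-1}^2 .
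$$
Since $C_c^\infty$ is a core for $\cE$, we can let $g_i$ tend to $\phi_i/\sqrt{\lambda_i}$. Then we let $n\to\infty$ and $\delta\to0$.

Suppose now that $\beta\ge0$. We divide the proof into three steps.

\medskip
\emph{Step 1: the test function.} Fix $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\int\chi^2\ge1-\delta$. Let $\chi_B$ be its translate to the unit cube $B$. We use the unit cubes contained in $\{|x|\ge R_\delta,\ V<(1-4\delta)t\}$, where $R_\delta$ is large and does not depend on $T$. For such a cube let
$$
w_B:=\sup_BU,\qquad\rho_B:=\inf_B\rho,\qquad K_B:=(T\rho_B)^{1/2}T^{-\delta}\ge T^\delta .
$$
If $R_\delta$ is large enough, \eqref{ground} shows that every smooth function $h$ on $B$ satisfies
\begin{equation}\label{loc}
\cE\big(\chi_Bh/\sqrt\rho\big)\le(1+\delta)\int_B\big(|\nabla h|^2+w_B|h|^2\big)dx .
\end{equation}
Indeed, the derivatives of $\chi_B$ produce only a term $C_\delta\int_B|h|^2$, and $w_B\to\infty$.

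For $k\in\Z^d$ with $|k|\le K_B$ we set $e_k(x):=e^{2\pi ik\cdot x}$ and
$$
g_{B,k}:=\frac{\chi_Be_k}{\sqrt\rho},\qquad\omega_{B,k}:=4\pi^2|k|^2+w_B,\qquad a_{B,k}:=\nu(\overline{g_{B,k}}).
$$
We define the real functions $h_B$ and $f$, and the random variable $S$, by
$$
h_B:=\sum_k\frac{a_{B,k}}{\omega_{B,k}}e_k,\qquad f:=\sum_B\frac{\chi_Bh_B}{\sqrt\rho},\qquad S:=\sum_{B,k}\frac{|a_{B,k}|^2}{\omega_{B,k}} .
$$
Then $\nu(f)=S$, and by \eqref{loc} $\cE(f)\le(1+\delta)S$. Since $|a_{B,k}|\le2\sqrt T$, we also have $S\le T^C$.

\medskip
\emph{Step 2: the second derivatives.} On $B$ we have $m^2\asymp w_B$, and so by \eqref{H}
$$
|D^2f|\le C_\delta\,\rho_B^{-1/2}\sum_{j=0}^2w_B^{1-j/2}|D^jh_B| .
$$
For fixed $x\in B$, each component of $w_B^{1-j/2}D^jh_B(x)$ is of the form $\nu(g)$, where $g$ is the real, deterministic function
$$
g=\frac{\chi_B}{\sqrt\rho}\sum_{|k|\le K_B}\sigma_k\overline{e_k},\qquad|\sigma_k|\le1 .
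$$
Since $d\le4$, we have $b(g)\le\|g\|_{L^2(dx)}\le C\rho_B^{-1/2}K_B^2$. If $\rho(h)=0$, we expand $\chi_B\tilde h$ in Fourier series on $B$ and use \eqref{poinc} to get
$$
|\langle g,h\rangle|^2\le C\sum_{|k|\le K_B}\frac1{1+|k|^2}\;\|\chi_B\tilde h\|_{H^1}^2\le C_\delta K_B^2\,\cE(h).
$$
Thus $\|g\|_{-1}^2\le C_\delta K_B^2$. Lemma \ref{bern} now gives
$$
\PP\big(|\nu(g)|\ge\rho_B^{1/2}T^{-\delta/2}\big)\le2\exp(-T^\delta/C_\delta).
$$
As a function of $x$, $\nu(g)$ is always Lipschitz with constant $T^C$. We take a union bound over the cubes and over a net whose mesh is a sufficiently negative power of $T$. We conclude that $\|D^2f\|_\infty\le C_\delta T^{-\delta/2}\le\delta$, except on an event of probability at most $T^C\exp(-T^\delta/C_\delta)$. By Lemma \ref{dual} and Step 1,
\begin{equation}\label{low}
\E[C_T]\ge(1-C\delta)\,T\,\E[S]-o(1).
\end{equation}

\medskip
\emph{Step 3: the average of $S$.} We have $1-\delta\le\|g_{B,k}\|^2\le1$, and $|\rho(g_{B,k})|^2\le\rho(B)\le\delta$ if $R_\delta$ is large. Testing with $g_{B,k}-\rho(g_{B,k})$ in the definition of the norm, and using \eqref{loc},
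$$
\|g_{B,k}\|_{-1}^2\ge\frac{\Var_\rho(g_{B,k})^2}{\cE(g_{B,k})}\ge\frac{1-C\delta}{\omega_{B,k}} .
$$
Hence, by \eqref{var},
$$
T\,\E[S]\ge(1-C\delta)\sum_B\sum_{|k|\le K_B}\frac2{(4\pi^2|k|^2+w_B)^2}.
$$
Note that $w_B\le CM^2$, while $K_B\ge T^\delta$. If $d\le3$, the truncation in $k$ is therefore harmless, and by \eqref{riemann} the inner sum is at least
$$
(1-\delta)\kappa_d\int_B(1+|\nabla V|)^{d-4}dx
$$
when $R_\delta$ and $T$ are large. If $d=4$, the inner sum equals
$$
\frac1{4\pi^2}\log K_B+O(\log t)\ge\frac1{8\pi^2}\int_B\log(T\rho)\,dx-C\delta t .
$$
Our cubes cover $\{V<(1-5\delta)t\}$, except for a fixed bounded set whose contribution to $A_T$ is $o(A_T)$. By \eqref{stable}, and by $tR^4\le CA_T$ when $d=4$, we get $T\,\E[S]\ge(1-C\delta)A_T$ for large $T$. We insert this in \eqref{low} and let $\delta\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
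It remains to consider the process $X'$ started at a point $x$, with occupation measure $\mu_T'$. The function $\Psi(y)=\exp\sqrt{1+|y|^2}$ satisfies $L\Psi\le C-\Psi$. Hence $\sup_s\E|X_s'|^4<\infty$, and the law of $X_s'$ converges to $\rho$ exponentially fast in total variation \cite{MeT}. A maximal exact coupling \cite{Th} makes $X'$ and $X$ coincide after a time $\tau$ with an exponential tail. Then
$$
T\,\E[W_2^2(\mu_T,\mu_T')]\le\int_0^\infty\E\big[|X_s-X_s'|^2;\tau>s\big]ds<\infty .
$$
When $\beta\ge0$ we have $A_T\to\infty$, and the triangle inequality gives the claim.
\end{proof}

\section{The Gaussian density}\label{gaussian}

In this Section $\rho$ is the standard Gaussian density, so $X$ is the stationary Ornstein--Uhlenbeck process, $\alpha=2$ and $\beta=d-2$. The $\phi_i$ are products of normalized Hermite polynomials and $\lambda_i$ is the degree of $\phi_i$. In particular $\lambda_1=1$.

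\begin{theorem}\label{gauss}
The asymptotics in \eqref{table} hold. For $d=2,3,4$, moreover, $C_T/\E[C_T]\to1$ in $L^1$.
\end{theorem}

\begin{proof}
We evaluate \eqref{AT}. For $d=1$ we have $2\sum_kk^{-2}=\pi^2/3$. The set $\{T\rho>1\}$ is a ball whose radius $r$ satisfies $r^2\sim2t$. For $d=2$, $A_T\sim4\log r\sim2\log t$. For $d=3$, $A_T\sim r^2\sim2t$. For $d=4$,
$$
A_T\sim\frac1{8\pi^2}\cdot\frac{\pi^2r^4}2\cdot\frac t3\sim\frac{t^3}{12}.
$$
The variable $\sqrt{C_T}$ is a $1$-Lipschitz function of the path in $L^2([0,T];\R^d)$. The path is Gaussian, and its covariance operator has kernel $e^{-|s-s'|}$ and thus norm at most $2$. The Gaussian Poincar\'e inequality gives $\Var(\sqrt{C_T})\le2$. This proves the last statement, since $\E[C_T]\to\infty$.
\end{proof}

In the plane $\beta=0$, so the error $e_T=t^{-1/20}$ tends to zero. This allows us to find the next term.

\begin{theorem}\label{plane}
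Let $d=2$ and $c_*:=2+2\gamma-2\log2+\pi^2/3$. Then $\E[C_T]-2\log\log T\to c_*$, and
$$
C_T-2\log\log T\xrightarrow[T\to\infty]{\text{law}}c_*+\sum_{k\ge1}\frac2{k^2}\big(Y_k-(k+1)\big),
$$
where the $Y_k$ are independent and $Y_k$ is chi-squared with $k+1$ degrees of freedom.
\end{theorem}

The constant comes from the part of the series $2\sum\lambda_i^{-2}$ that lies in a disk, that is
$$
\Sigma(r):=2\sum_{i\ge1}\frac1{\lambda_i^2}\int_{|x|<r}\phi_i^2\,d\rho=2\big\|\one_{\{|x|<r\}}G\big\|_\HS^2 .
$$

\begin{lemma}\label{mehler}
As $r\to\infty$, $\Sigma(r)=2\log(r^2/2)+c_*+o(1)$. Moreover, for $r,E\ge1$,
\begin{equation}\label{high}
\sum_{\lambda_i>E}\frac1{\lambda_i^2}\int_{|x|<r}\phi_i^2\,d\rho\le\frac{Cr^2}E .
\end{equation}
\end{lemma}

\begin{proof}
Let $y:=r^2/4$. Mehler's formula on the diagonal reads
$$
\sum_{i\ge0}e^{-s\lambda_i}\phi_i(x)^2=\frac1{1-e^{-2s}}\exp\frac{|x|^2}{1+e^s}.
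$$
Integrating on the disk,
$$
\sum_{i\ge0}e^{-s\lambda_i}\int_{|x|<r}\phi_i^2\,d\rho=\frac{1-e^{-2y\tanh(s/2)}}{(1-e^{-s})^2}.
$$
The choice $s=1/E$ gives $\sum_{\lambda_i\le E}\int_{|x|<r}\phi_i^2d\rho\le Cr^2E$, and \eqref{high} follows by dyadic summation.

To compute $\Sigma(r)$ we remove the term $i=0$, multiply by $2s$ and integrate in $s$. On $s\ge1$ we pass to the limit $y\to\infty$ by monotone convergence. On $s\le1$, replacing $2\tanh(s/2)$ by $s$ produces an error at most $C\int_0^1ys^2e^{-cys}ds=o(1)$. Therefore
\begin{align*}
\Sigma(r)&=2\int_0^\infty s(1-e^{-ys})\Big(\frac1{(1-e^{-s})^2}-1\Big)ds+o(1)\\
&=2\sum_{k\ge1}(k+1)\Big(\frac1{k^2}-\frac1{(k+y)^2}\Big)+o(1)\\
&=2\sum_{k\ge1}\Big(\frac1{k^2}+\Big(\frac1k-\frac1{k+y}\Big)+\frac{y-1}{(k+y)^2}\Big)+o(1)\\
&=2\Big(\frac{\pi^2}6+\log y+\gamma+1\Big)+o(1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
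The set $\Omega$ is a disk of radius $r_T$, with $r_T^2\sim2t$, and $2\|\Pi G\Pi\|_\HS^2\le\Sigma(r_T)$. In \eqref{up} both $\eps$ and $e_T$ are negative powers of $t$, while $\Sigma(r_T)=O(\log t)$. Hence
\begin{equation}\label{up2}
\E[C_T]\le2\log t+c_*+o(1).
\end{equation}
We shall compare $C_T$ with a quadratic form whose average almost attains this bound.

\medskip
\emph{Step 1: the quadratic form.} Fix a small $\delta>0$. Let $0\le\chi\le1$ be smooth, equal to $1$ for $|x|^2\le2(1-2\delta)t$ and to $0$ for $|x|^2\ge2(1-\delta)t$, with $|\nabla\chi|\le C_\delta t^{-1/2}$ and $|D^2\chi|\le C_\delta$. If $\rho(h)=0$, then $\|h\|^2\le\cE(h)$, and so
\begin{equation}\label{mult}
\cE(\chi h)\le(1+C_\delta t^{-1/2})\,\cE(h).
\end{equation}
Since $\langle\chi\phi_i,h\rangle=\langle\phi_i,\chi h\rangle$, it follows that $\|\chi\phi_i\|_{-1}^2\le2/\lambda_i$ for large $T$ and all $i\ge1$.

Let $I:=\{i\ge1:\lambda_i\le t^2\}$, so that $\#I\le Ct^4$, and define
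$$
a_i:=\sqrt T\,\nu(\chi\phi_i),\qquad Z:=\sum_{i\in I}\frac{a_i^2}{\lambda_i},\qquad h:=\frac1{\sqrt T}\sum_{i\in I}\frac{a_i}{\lambda_i}\phi_i,\qquad f:=\chi h .
$$
Then $\nu(f)=\cE(h)=Z/T$. By \eqref{var}, $\E[a_i^2]\le4/\lambda_i$, and so $\E[Z]\le C\log t$.

The normalized Hermite polynomials satisfy Cram\'er's bound $|H_k(z)|\le Ce^{z^2/4}$, and $H_k'=\sqrt kH_{k-1}$. So, on the support of $\chi$ and for $i\in I$, the function $\phi_i$ and its first two derivatives are bounded by $Ct^2T^{(1-\delta)/2}$. By Lemma \ref{cumulant} in the Appendix, the joint cumulants of order four satisfy
\begin{equation}\label{k4}
|\operatorname{cum}(a_i,a_i,a_j,a_j)|\le Ct^4T^{-\delta}.
\end{equation}
In particular $\E[a_i^4]\le C$ for large $T$, and $\E[Z^2]\le t^C$.

The event $\max_{i\in I}|a_i|>T^{\delta/4}$ has probability at most $t^CT^{-\delta/2}$, so its contribution to $\E[Z]$ tends to zero. On the complementary event $\|D^2f\|_\infty\le C_\delta t^CT^{-\delta/4}\le t^{-1/2}$. There Lemma \ref{dual} and \eqref{mult} give $C_T\ge(1-C_\delta t^{-1/2})Z$. We conclude that
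\begin{equation}\label{onesided}
\E[(Z-C_T)_+]\to0 .
\end{equation}

\medskip
\emph{Step 2: the average of $Z$.} Let $s_i:=\int\chi^2\phi_i^2d\rho$. An integration by parts gives $\cE(\chi\phi_i)=\lambda_is_i+\int|\nabla\chi|^2\phi_i^2d\rho$. We apply to $g=\chi\phi_i$ the inequality $\|g\|_{-1}^2\ge2\Var_\rho(g)/\lambda_i-\cE(g)/\lambda_i^2$, and find
$$
\|\chi\phi_i\|_{-1}^2\ge\frac{s_i}{\lambda_i}-\frac{2\rho(\chi\phi_i)^2}{\lambda_i}-\frac{C_\delta}{t\lambda_i^2}.
$$
We have $\sum_{i\ge1}\rho(\chi\phi_i)^2=\Var_\rho(\chi)\to0$, and $\sum_{i\ge1}\lambda_i^{-3}=\sum_k(k+1)k^{-3}<\infty$. By \eqref{var}, and by Lemma \ref{mehler} with $r^2=2(1-2\delta)t$ and $E=t^2$,
$$
\E[Z]\ge2\sum_{i\in I}\frac{s_i}{\lambda_i^2}-o(1)\ge2\log t+c_*+2\log(1-2\delta)-o(1).
$$
Together with \eqref{up2} and \eqref{onesided}, this gives
\begin{equation}\label{close}
\limsup_{T\to\infty}\Big(\E|C_T-Z|+\big|\E[Z]-2\log t-c_*\big|\Big)\le C\delta .
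\end{equation}
Letting $\delta\to0$ proves the statement on the average.

\medskip
\emph{Step 3: the fluctuations of $Z$.} For fixed $i$, \eqref{var} gives
$$
\E\big[(a_i-\sqrt T\nu(\phi_i))^2\big]\le2\|(1-\chi)\phi_i\|^2\to0 .
$$
By the central limit theorem for reversible Markov processes \cite{KV}, for fixed $n$ the vector $(a_i)_{i\le n}$ converges in law to $(\sqrt{2/\lambda_i}\,\xi_i)_{i\le n}$, with $\xi_i$ independent standard Gaussians. The second moments converge as well.

To control the remaining terms, let $\Gamma_{ij}:=\E[a_ia_j]=\langle\chi G_T(\chi\phi_i),\phi_j\rangle$. By Bessel's inequality, and since $G\le1$,
$$
\sum_j\Gamma_{ij}^2\le4\|G(\chi\phi_i)\|^2\le4\|\chi\phi_i\|_{-1}^2\le\frac8{\lambda_i}.
$$
Using \eqref{k4} and $2/(\lambda_i\lambda_j)\le\lambda_i^{-2}+\lambda_j^{-2}$, we obtain, with all indices in $I$,
$$
\Var\Big(\sum_{i>n}\frac{a_i^2}{\lambda_i}\Big)=\sum_{i,j>n}\frac{2\Gamma_{ij}^2+\operatorname{cum}(a_i,a_i,a_j,a_j)}{\lambda_i\lambda_j}\le16\sum_{i>n}\frac1{\lambda_i^3}+o(1).
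$$
The last series tends to zero as $n\to\infty$. Hence, for each $\delta$, $Z-\E[Z]$ converges in law to $\sum_{i\ge1}2\lambda_i^{-2}(\xi_i^2-1)$. The eigenvalue $k$ has multiplicity $k+1$, so this is the series in the statement. We conclude by \eqref{close}, letting $\delta\to0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{bern}]
The Feynman--Kac formula and the spectral theorem give, for $\theta>0$, the bound \cite{Wu}
$$
\frac1T\log\E\big[e^{\theta T\nu(g)}\big]\le\sup_{\|f\|=1}\Big(\theta\int(g-\rho(g))f^2d\rho-\cE(f)\Big).
$$
Write $f=\rho(f)+h$, and note that $|\rho(f)|\le1$. Since $\rho\in L^2(dx)$ and $\rho(m^2)<\infty$, we have $|\rho(g)|\le Cb(g)$. By \eqref{form} and the spectral gap,
\begin{align*}
\int(g-\rho(g))f^2d\rho&=2\rho(f)\langle g,h\rangle+\int gh^2d\rho-\rho(g)\|h\|^2\\
&\le2\|g\|_{-1}\cE(f)^{1/2}+C_1b(g)\cE(f).
\end{align*}
If $\theta\le1/(2C_1b(g))$, the supremum is therefore at most $2\theta^2\|g\|_{-1}^2$. We apply Markov's inequality with
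$$
\theta=\min\Big(\frac r{4\|g\|_{-1}^2},\frac1{2C_1b(g)}\Big),
$$
and repeat the argument for $-g$.
\end{proof}

\begin{lemma}\label{cumulant}
Let $g_1,\dots,g_4$ be real, with $\|g_j\|\le1$ and $\|g_j\|_\infty\le\Theta$, where $\Theta\ge1$. Then the joint cumulant of the four variables $\sqrt T\nu(g_j)$ is at most $C\Theta^2/T$ in absolute value.
\end{lemma}

\begin{proof}
We may assume that the $g_j$ are centered, replacing $\Theta$ by $2\Theta$. Let $\zeta_j:=g_j(X_{s_j})$, labelled so that $s_1\le\dots\le s_4$, and let $\sigma$ be the largest gap between consecutive times. The cumulant of the $\zeta_j$ is
$$
\E[\zeta_1\zeta_2\zeta_3\zeta_4]-\E[\zeta_1\zeta_2]\E[\zeta_3\zeta_4]-\E[\zeta_1\zeta_3]\E[\zeta_2\zeta_4]-\E[\zeta_1\zeta_4]\E[\zeta_2\zeta_3].
$$
If two variables depend on the path before and after the gap, respectively, their covariance is at most $e^{-\lambda_1\sigma}$ times the product of their $L^2$ norms.

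If the gap is the first or the last one, this bounds each of the four terms by $C\Theta^2e^{-\lambda_1\sigma}$. If it is the middle one, the same bound applies to the last two terms, and to the first two taken together, which form the covariance of $\zeta_1\zeta_2$ and $\zeta_3\zeta_4$. The integral of $e^{-\lambda_1\sigma}$ over $[0,T]^4$ is at most $CT$, and the normalization contributes a factor $T^{-2}$.
\end{proof}

\end{document}
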